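# A short proof of the existence and extension theorems for the Perron solution without the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt, ter Elst and Sauter constructed a Perron solution of the Dirichlet problem on an arbitrary bounded open set, for elliptic operators that need not satisfy a maximum principle. They also showed that it differs from a function in $C(\overline\Omega)$ by an element of $H^1_0(\Omega)$, which solved an open problem even for the Laplacian. We give short proofs of both results under the original hypotheses. The first follows from one application of the Fredholm alternative in $L^p$. The second follows by truncating and summing a series, and uses neither the equation nor potential theory.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a nonempty bounded open set with boundary $\Gamma$. Functions are complex valued, and function spaces are over $\Omega$ unless indicated. Put
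$$X=C(\overline\Omega)\cap H^1,$$
and let $H^{-1}$ be the antidual of $H^1_0$. For $u\in H^1_{\rm loc}$ consider the distribution
$$\mathcal Au=-\operatorname{div}(a\nabla u+bu)+c\cdot\nabla u+c_0u .$$
All coefficients are bounded and measurable. The matrix $a$ and the vector $c$ are real, while $b$ and $c_0$ may be complex. For some $\mu>0$ we have $\operatorname{Re}(a\xi\cdot\bar\xi)\ge\mu|\xi|^2$ for all $\xi\in\mathbb C^d$. Symmetry of $a$ is not assumed.

A function $u\in H^1_{\rm loc}$ is *$\mathcal A$-harmonic* if $\mathcal Au=0$. The only further assumption is that $0$ is not a Dirichlet eigenvalue:
$$u\in H^1_0\ \text{ and }\ \mathcal Au=0\quad\Longrightarrow\quad u=0. \tag{H}$$

**Theorem 1** (Arendt, ter Elst and Sauter [AES]).

**(a)** *There is a unique bounded linear map $T:C(\Gamma)\to C_b(\Omega)$ such that every $T\varphi$ is $\mathcal A$-harmonic and $\Psi-T(\Psi|_\Gamma)\in H^1_0$ for all $\Psi\in X$.*

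*Moreover, the following hold for every $\varphi\in C(\Gamma)$.*

**(b)** *For every $\varepsilon>0$ there is $\Phi\in C(\overline\Omega)$ with*
$$\Phi|_\Gamma=\varphi,\qquad \Phi-T\varphi\in H^1_0,\qquad \|\Phi-T\varphi\|_{H^1}\le\varepsilon. \tag{1}$$
*In particular, $\Phi\in H^1_{\rm loc}$ and $\mathcal A\Phi\in H^{-1}$.*

**(c)** *Let $\Phi\in C(\overline\Omega)\cap H^1_{\rm loc}$ be any extension of $\varphi$ with $\mathcal A\Phi\in H^{-1}$. Then there is a unique $v\in H^1_0$ with $\mathcal Av=\mathcal A\Phi$, and $T\varphi=\Phi-v$.*

**(d)** *$T\varphi\in H^1$ if and only if $\varphi$ has an extension in $X$.*

The function $T\varphi$ is called the *Perron solution*. Theorem 1 comprises Theorems 1.1 and 1.3 and Corollary 1.4 of [AES]. The bound by $\varepsilon$ comes from their Theorem 4.1. Numbering refers to the arXiv version of May 2023.

### Previous work

Stampacchia [S] constructed $T$ under a condition on the lower-order coefficients that ensures the maximum principle. Arendt and ter Elst [AE] replaced that condition by (H) on Wiener regular sets, and [AES] treats arbitrary $\Omega$.

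The proof of (a) in [AES] first solves the problem for $\mathcal A+\lambda$ with $\lambda$ large. This needs $L^p$–$L^q$ bounds that are uniform in $\lambda$, which come from semigroup domination, Gaussian bounds and interpolation. A bootstrap in $2d$ steps then removes $\lambda$.

For the Laplacian, Arendt and Daners [AD] proved (c) and asked whether a continuous extension with $\Delta\Phi\in H^{-1}$ always exists. Part (b) answers this question. Its proof in [AES, §§3–4] uses:

- the equality of the regular boundary points of $\mathcal A$ and $\Delta$;
- Kellogg's theorem;
- a capacitary criterion for membership in $H^1_0$;
- a local correction lemma with seven conclusions, applied in a double induction.

I know of no later simplification. Arendt, Daners and Sauter [ADS] give a streamlined account for the Laplacian, but take the extension result as given. They call its proof "technically demanding" and remark that restricting to the Laplacian does not significantly simplify it. Gantumur's short comparison of the variational and Perron solutions for the Laplacian [G] assumes an extension in $X$.

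### What is new

The statements are those of [AES]. The contribution is the proof, which rests on two observations.

1. Property (1) holds for *every* bounded linear map $C(\Gamma)\to L^\infty$ that attains polynomial boundary data in the $H^1_0$ sense (Section 2). This replaces all four ingredients listed above.
2. The solution operator is $T=(I-K)^{-1}S$, where $S$ solves a real coercive problem and $K$ is compact on $L^{2d}$ (Section 3). The operator $K$ already occurs, up to sign, in [AES, Lemma 2.4]. Applying the Fredholm alternative to it directly in $L^{2d}$ makes the large-parameter estimates, the semigroup theory and the bootstrap unnecessary.

Sections 2 and 3 contain the whole proof of Theorem 1, including the classical $L^\infty$ estimate that [AES] quotes from [S]. Section 4 is a supplement that derives the other three theorems in the introduction of [AES]. No result of [AE] or [AES] is assumed.

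### Standard facts used

We use the Lax–Milgram and Stone–Weierstrass theorems. We also use the Fredholm alternative: if $K$ is a compact operator on a Banach space and $I-K$ is injective, then $I-K$ has a bounded inverse. The remaining tools are the following.

**(F1)** For real $w\in H^1$ one has $w^+\in H^1$ and $\nabla w^+=1_{\{w>0\}}\nabla w$. The map $w\mapsto w^+$ is continuous in $H^1$. (See [GT, Lemmas 7.6 and 7.7]. Continuity follows from these by dominated convergence.)

**(F2)** The space $H^1_0$ contains every $H^1$ function with compact support in $\Omega$, and every $w\in X$ with $w|_\Gamma=0$. (The first claim follows by mollification. For the second, if $w$ is real, then $(\pm w-k)^+$ has compact support and tends to $w^\pm$ as $k\downarrow0$.)

**(F3)** The embedding $H^1_0\subset L^2$ is compact, and $\|v\|_{d/(d-1)}\le\|\nabla v\|_1$ for $v\in H^1_0$ [GT, §§7.7 and 7.10].

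**(F4)** (De Giorgi–Nash; [GT, Theorem 8.24].) Let $\mathcal B$ be an elliptic operator of the above form with *real* coefficients on a bounded open set $U$. Suppose $u\in H^1(U)$ and $\mathcal Bu=g_0+\operatorname{div}g$, where $g_0,g\in L^p(U)$ and $p>d$. Then $u$ is continuous. For compact $Q\subset U$,
$$\sup_Q|u|\le C(\|u\|_2+\|g_0\|_p+\|g\|_p),$$
with $C$ independent of $u,g_0,g$. For complex data, apply the cited theorem to real and imaginary parts.

In the proof of Theorem 1, (F4) serves only to give interior continuity. It is needed for this purpose in [AES] as well.

## 2. The extension principle

For $m\ge0$, let $P_m:\mathbb C\to\mathbb C$ truncate the real and imaginary parts to $[-m,m]$. Then $|P_mz|\le2m$ for all $z$, and $P_mz=z$ if $|z|\le m$. For real $t$ we have $P_mt=t-(t-m)^++(-t-m)^+$. So by (F1), composition with $P_m$ is continuous on $H^1$ and maps $X$ into $X$.

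**Proposition 2.** *Let $T:C(\Gamma)\to L^\infty$ be any bounded linear map such that $\Psi-T(\Psi|_\Gamma)\in H^1_0$ for every polynomial $\Psi$. Then for all $\varphi\in C(\Gamma)$ and $\varepsilon>0$ there is $\Phi\in C(\overline\Omega)$ satisfying (1).*

*Proof.* By Stone–Weierstrass we can write $\varphi=\sum_{n\ge1}\varphi_n$, where $\sum\|\varphi_n\|_\infty<\infty$ and $\varphi_n=\Psi_n|_\Gamma$ for polynomials $\Psi_n$. Put
$$u_n=T\varphi_n,\qquad m_n=\max(\|\varphi_n\|_\infty,\|u_n\|_\infty).$$
Since $T$ is bounded, $\sum m_n<\infty$.

Fix $n$. As $u_n-\Psi_n\in H^1_0$, there are $\zeta_j\in C_c^\infty(\Omega)$ with $\Psi_n+\zeta_j\to u_n$ in $H^1$. The functions $P_{m_n}(\Psi_n+\zeta_j)$ lie in $X$, equal $\varphi_n$ on $\Gamma$, and converge in $H^1$ to $P_{m_n}u_n=u_n$. Hence one of them, say $\Phi_n$, satisfies
$$\Phi_n|_\Gamma=\varphi_n,\qquad \|\Phi_n\|_\infty\le2m_n,\qquad \|\Phi_n-u_n\|_{H^1}\le2^{-n}\varepsilon .$$
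By (F2), $\Phi_n-u_n=(\Phi_n-\Psi_n)+(\Psi_n-u_n)\in H^1_0$.

The series $\Phi=\sum\Phi_n$ converges uniformly on $\overline\Omega$, so $\Phi$ is a continuous extension of $\varphi$. The series $\sum(\Phi_n-u_n)$ converges to $\Phi-T\varphi$ in $L^\infty$. It also converges absolutely in $H^1_0$, to a sum of norm at most $\varepsilon$. This proves (1). ∎

This already answers the question of Arendt and Daners. For the Laplacian and polynomial data, let $T$ be given by Dirichlet's principle. By the weak maximum principle it extends to a contraction on $C(\Gamma)$ with harmonic values. Proposition 2 then gives $\Delta\Phi=\Delta(\Phi-T\varphi)\in H^{-1}$.

## 3. Proof of Theorem 1

Fix $p=2d$ and $\lambda=\mu/2+\|c\|_\infty^2/(2\mu)$. Write $\mathcal A=\mathcal B-\mathcal R$, where
$$\mathcal Bu=-\operatorname{div}(a\nabla u)+c\cdot\nabla u+\lambda u,\qquad \mathcal Rf=\operatorname{div}(bf)+(\lambda-c_0)f .$$
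The operator $\mathcal B$ has real coefficients, and $\mathcal R:L^2\to H^{-1}$ is bounded. In this section, constants $C$ depend only on $d$, $\mu$, and upper bounds for $|\Omega|$ and the sup norms of the coefficients.

By the choice of $\lambda$, every $v\in H^1_{\rm loc}$ satisfies
$$\operatorname{Re}\big[a\nabla v\cdot\nabla\bar v+(c\cdot\nabla v+\lambda v)\bar v\big]\ge\tfrac\mu2\big(|\nabla v|^2+|v|^2\big)\quad\text{a.e.} \tag{2}$$
Now let $u\in H^1_{\rm loc}$, $k\ge0$ and $v=(\operatorname{Re}u-k)^+$. On $\{v>0\}$ we have $\operatorname{Re}\nabla u=\nabla v$ and $\operatorname{Re}u\ge v$. Since $a$ and $c$ are real, (2) gives
$$\operatorname{Re}\big[a\nabla u\cdot\nabla v+(c\cdot\nabla u+\lambda u)v\big]\ge\tfrac\mu2\big(|\nabla v|^2+v^2\big)\quad\text{a.e.} \tag{3}$$

The next lemma is Stampacchia's estimate for a real coercive operator [S, §4]. We include the usual level-set proof, with a differential inequality as in [LU, Chapter 2, §5].

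**Lemma 3.** *For $\Psi\in X$ and $f\in L^p$ there is a unique $u\in\Psi+H^1_0$ with $\mathcal Bu=\mathcal Rf$. It is continuous on $\Omega$, and*
$$\|u\|_{H^1}\le C(\|\Psi\|_{H^1}+\|f\|_p),\qquad \|u\|_\infty\le\|\Psi|_\Gamma\|_\infty+C\|f\|_p .$$

*Proof.* Existence, uniqueness and the first bound follow from (2) and Lax–Milgram. Continuity follows from (F4).

Let $M=\|\Psi|_\Gamma\|_\infty$. For $k\ge M$ put
$$v_k=(\operatorname{Re}u-k)^+,\qquad \rho(k)=|\{v_k>0\}|,\qquad y(k)=\int_\Omega v_k=\int_k^\infty\rho(t)\,dt .$$
Approximating $u$ in $H^1$ by functions $\Psi+\zeta$ with $\zeta\in C_c^\infty(\Omega)$, we see from (F1) and (F2) that $v_k\in H^1_0$. By (3) and Hölder's inequality,
$$\tfrac\mu2\|v_k\|_{H^1}^2\le\operatorname{Re}\langle\mathcal Rf,v_k\rangle\le C\|f\|_p\,\rho(k)^{\frac12-\frac1p}\|v_k\|_{H^1}.$$
Using Hölder's inequality again, (F3), and $\frac1d-\frac1p=\frac1p$, we obtain
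$$y(k)\le\rho(k)^{\frac1d}\|\nabla v_k\|_1\le\rho(k)^{\frac1d+\frac12}\|\nabla v_k\|_2\le L\,\rho(k)^{1+\frac1p},\qquad L=C\|f\|_p .$$
If $L=0$, then $y(M)=0$. Otherwise, since $y'=-\rho$ a.e.,
$$\big(y^{1/(p+1)}\big)'\le-\tfrac1{p+1}L^{-p/(p+1)}\quad\text{a.e. on }\{y>0\}.$$
Also $y(M)^{1/(p+1)}\le L^{1/(p+1)}|\Omega|^{1/p}$. In both cases, therefore, $y$ vanishes at $k_0=M+(p+1)L|\Omega|^{1/p}$. Thus $\operatorname{Re}u\le k_0$. Multiplying $u,\Psi,f$ by an arbitrary $e^{i\theta}$ gives $|u|\le k_0$. ∎

### Proof of (a)

*The operator $S$.* The space $D=\{\Psi|_\Gamma:\Psi\in X\}$ is dense in $C(\Gamma)$. For $\varphi=\Psi|_\Gamma\in D$, let $S\varphi$ be the solution $h\in\Psi+H^1_0$ of $\mathcal Bh=0$. By (F2) it depends only on $\varphi$. By Lemma 3, $S$ extends to a linear contraction $C(\Gamma)\to C_b(\Omega)$.

For $\varphi\in D$ and real $\eta\in C_c^\infty(\Omega)$, test $\mathcal Bh=0$ with $\eta^2h$. By (2) this gives Caccioppoli's inequality
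$$\|\eta\nabla h\|_2\le C\|h\nabla\eta\|_2\le C\|\nabla\eta\|_2\|\varphi\|_\infty .$$
So if $\varphi_j\in D$ and $\varphi_j\to\varphi$ uniformly, then $S\varphi_j$ converges in $H^1_{\rm loc}$. Hence $S\varphi\in H^1_{\rm loc}$ and $\mathcal BS\varphi=0$ for all $\varphi\in C(\Gamma)$.

*The operator $K$.* For $f\in L^p$, let $Kf\in H^1_0$ solve $\mathcal BKf=\mathcal Rf$. By Lemma 3, $K$ is bounded from $L^p$ into both $H^1_0$ and $C_b(\Omega)$. By (F3) and the inequality
$$\|w\|_p\le\|w\|_2^{2/p}\|w\|_\infty^{1-2/p}, \tag{4}$$
$K$ is compact on $L^p$. If $f=Kf$, then $f\in H^1_0$ and $\mathcal Af=0$, so $f=0$ by (H). Therefore $I-K$ has a bounded inverse on $L^p$.

*The operator $T$.* Define
$$T=(I-K)^{-1}S .$$
This is bounded from $C(\Gamma)$ into $L^p$, and
$$T\varphi=S\varphi+KT\varphi . \tag{5}$$
By (5), $T$ is bounded from $C(\Gamma)$ into $C_b(\Omega)$, and $T\varphi-S\varphi\in H^1_0$. In particular $T\varphi\in H^1_{\rm loc}$, and $\Psi-T(\Psi|_\Gamma)\in H^1_0$ for $\Psi\in X$. Applying $\mathcal B$ to (5) gives $\mathcal BT\varphi=\mathcal RT\varphi$, that is, $\mathcal AT\varphi=0$.

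Two maps as in (a) agree on $D$ by (H), and hence everywhere by density. ∎

### Proof of (b) and (d)

Proposition 2 gives (1). Then $\Phi\in T\varphi+H^1_0\subset H^1_{\rm loc}$, and $\mathcal A\Phi=\mathcal A(\Phi-T\varphi)\in H^{-1}$.

If $T\varphi\in H^1$, this $\Phi$ lies in $X$. The converse implication in (d) is part of (a). ∎

### Proof of (c)

This step is a known argument; compare [AE, Lemma 2.2] and [ADS, Lemma 2.2].

Let $\Phi_0$ be an extension given by (b), and put $w=\Phi-\Phi_0$. Then $w\in C(\overline\Omega)\cap H^1_{\rm loc}$ vanishes on $\Gamma$, and $\mathcal Bw=\mathcal Aw+\mathcal Rw\in H^{-1}$. For $k>0$ the function $v_k=(\operatorname{Re}w-k)^+$ has compact support in $\Omega$. Testing with it and using (3) gives
$$\tfrac\mu2\|v_k\|_{H^1}\le\|\mathcal Bw\|_{H^{-1}} .$$
Letting $k\downarrow0$, weak compactness yields $(\operatorname{Re}w)^+\in H^1_0$. The same applies to $-w$ and $\pm iw$, so $w\in H^1_0$.

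Hence $v=\Phi-T\varphi=w+(\Phi_0-T\varphi)$ lies in $H^1_0$ and satisfies $\mathcal Av=\mathcal A\Phi$. It is unique by (H). ∎

The proof of Theorem 1 is complete.

## 4. Supplement: further properties of the Perron solution

We now recover the norm bound in Theorem 2.11 of [AES], and their Theorems 1.2, 1.5 and 1.6. Nothing in this section is needed for Theorem 1.

### 4.1. The norm of $T$

Let $N$ be the norm of the inverse of the Dirichlet realisation of $\mathcal A$ in $L^2$. Then $\|T\|\le C(1+N)$, with $C$ as in Section 3.

To see this, put $u=T\varphi$ and $h=S\varphi$. Then $u-h\in H^1_0$ and $\mathcal A(u-h)=\mathcal Rh$. Choose $\nu>0$, depending only on $\mu$ and the coefficient bounds, so that $\mathcal A+\nu$ is coercive with constant $\mu/2$. Let $w\in H^1_0$ solve $(\mathcal A+\nu)w=\mathcal Rh$. Then $\|w\|_2\le C\|\varphi\|_\infty$ and $\mathcal A(u-h-w)=\nu w$. Hence $\|u\|_2\le C(1+N)\|\varphi\|_\infty$. Finally, (5), (4) and Young's inequality give
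$$\|u\|_\infty\le\|\varphi\|_\infty+\tfrac12\|u\|_\infty+C\|u\|_2,$$
which proves the bound.

### 4.2. Approximation from the interior

**Theorem 4** ([AES, Theorem 1.2]). *Let $\Phi\in C(\overline\Omega)$.*

*(i) Let $\Omega_n\subset\Omega$ be open sets such that each compact subset of $\Omega$ lies in $\Omega_n$ for all large $n$. Then (H) holds on $\Omega_n$ for large $n$. The corresponding operators $T_n$ satisfy $T_n(\Phi|_{\partial\Omega_n})\to T(\Phi|_\Gamma)$ locally uniformly in $\Omega$.*

*(ii) If $\Phi$ is $\mathcal A$-harmonic in $\Omega$, then $T(\Phi|_\Gamma)=\Phi$ in $\Omega$.*

*Proof.* (i) Extend elements of $H^1_0(\Omega_n)$ by zero. Suppose (H) fails along a subsequence. Then there are $w_n\in H^1_0(\Omega_n)$ with $\|w_n\|_2=1$ and $\mathcal Bw_n=\mathcal Rw_n$ in $\Omega_n$. By (2) they are bounded in $H^1_0$. A weak limit point is $\mathcal A$-harmonic in $\Omega$ and has $L^2$ norm $1$ by (F3). This contradicts (H).

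We use the following observation.

> $(*)$ If $(e_n)$ is bounded in $H^1_0$ and in $L^\infty$, and $\mathcal Be_n=0$ in $\Omega_n$, then $e_n\to0$ in $L^p$ and locally uniformly.

Indeed, each weak limit point $e\in H^1_0$ satisfies $\mathcal Be=0$, so $e=0$ by (2). Thus $e_n\to0$ in $L^2$ by (F3). Now apply (4) and (F4).

Let $S_n$ and $K_n$ be the operators of Section 3 for $\Omega_n$. Regard $K_n$ as an operator on $L^p(\Omega)$, by restriction and extension by zero. The constants in Lemma 3 are uniform in $n$. So $(*)$ applies to $e_n=(K-K_n)f_n$ for every bounded sequence $(f_n)$ in $L^p$. Hence $K_n\to K$ in operator norm on $L^p$, and the inverses $(I-K_n)^{-1}$ are uniformly bounded for large $n$.

Put $h=S(\Phi|_\Gamma)$ and $u=T(\Phi|_\Gamma)$. Define $h_n,u_n$ in the same way on $\Omega_n$, and set both equal to $\Phi$ on $\Omega\setminus\Omega_n$. Then $h_n\to h$ in $L^p$ and locally uniformly. For polynomial $\Phi$ this follows from Lemma 3 and $(*)$ with $e_n=h-h_n$. For general $\Phi$ it follows by density, because $\|h-h_n\|_\infty\le2\|\Phi\|_\infty$.

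By (5),
$$(I-K_n)(u-u_n)=r_n,\qquad r_n=h-h_n+(K-K_n)u .$$
We have shown that $r_n\to0$ in $L^p$ and locally uniformly. So $u-u_n\to0$ in $L^p$, and then $K_n(u-u_n)\to0$ uniformly by Lemma 3. Therefore $u-u_n=r_n+K_n(u-u_n)\to0$ locally uniformly.

(ii) Choose the sets in (i) with $\overline{\Omega_n}\subset\Omega$. Then $\Phi\in H^1(\Omega_n)$, so $T_n(\Phi|_{\partial\Omega_n})=\Phi$ on $\Omega_n$ for large $n$, by Theorem 1(a) and (H). Let $n\to\infty$. ∎

### 4.3. Boundary limits

A set $E$ is *polar* if there are $\chi_j\in H^1(\mathbb R^d)$ with $0\le\chi_j\le1$ and $\|\chi_j\|_{H^1}\to0$, each equal to $1$ on a neighbourhood of $E$. "Quasi every" means outside a polar set. Countable unions of polar sets are polar.

This subsection needs two more textbook facts. Let $w\in H^1_0$ be extended by zero.

**(F5)** For quasi every $z\in\Gamma$ one has $r^{-d}\int_{B(z,r)}|w|^2\to0$ as $r\downarrow0$ [AH, Theorems 6.2.1 and 9.1.3].

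**(F6)** Suppose $\mathcal Bw=g_0+\operatorname{div}g$ in $\Omega$, with $g_0,g\in L^p$. Then by [GT, Theorem 8.25] there is $C$ such that, for all $z\in\Gamma$ and $0<r\le1$,
$$\sup_{\Omega\cap B(z,r)}|w|\le C\Big(r^{-d/2}\|w\|_{L^2(B(z,2r))}+r^{1-d/p}(\|g_0\|_p+\|g\|_p)\Big).$$

Together they show that any $w$ as in (F6) tends to $0$ at quasi every boundary point.

**Theorem 5** ([AES, Theorem 1.5]). *Let $\varphi\in C(\Gamma)$ and $u\in C_b(\Omega)\cap H^1_{\rm loc}$. Then $u=T\varphi$ if and only if $\mathcal Au=0$ and $\lim_{x\to z}u(x)=\varphi(z)$ for quasi every $z\in\Gamma$.*

*Proof.* Let $\Psi$ be a polynomial and $\psi=\Psi|_\Gamma$. Then $w=T\psi-\Psi\in H^1_0$, and $\mathcal Bw=\mathcal RT\psi-\mathcal B\Psi$ has the form required in (F6). So $T\psi$ has boundary limit $\psi$ quasi everywhere. Countably many such $\psi$ are dense in $C(\Gamma)$, and $T$ is bounded. Hence the same holds for every continuous boundary function.

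For the converse, subtract $T\varphi$ to reduce to $\varphi=0$. Put $h=u-Ku\in C_b(\Omega)\cap H^1_{\rm loc}$. Then $\mathcal Bh=0$. Since (F6) applies to $Ku$, the function $h$ tends to $0$ at all points of $\Gamma$ outside a polar set $E$.

Take $\chi_j$ as above for $E$. Put $\eta_j=1-\chi_j$ and $v=(\operatorname{Re}h-k)^+$, where $k>0$. Every boundary point has a neighbourhood on which $\eta_j$ or $v$ vanishes. So $\eta_j^2v$ is an $H^1$ function with compact support in $\Omega$, and $\eta_j\nabla v\in L^2$. (This is the test function of [ADS, Lemma 3.1].) Testing $\mathcal Bh=0$ with it and using (3) gives
$$\|\eta_j\nabla v\|_2^2+\|\eta_jv\|_2^2\le C\|v\|_\infty\|\eta_j\nabla v\|_2\|\nabla\chi_j\|_2 .$$
Hence $\|\eta_jv\|_2\le C\|v\|_\infty\|\nabla\chi_j\|_2\to0$, so $v=0$. As $k>0$ was arbitrary, $\operatorname{Re}h\le0$. The same applies to $-h$ and $\pm ih$. Thus $(I-K)u=h=0$, and $u=0$. ∎

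### 4.4. Approximative traces

Suppose $\Gamma$ has finite $(d-1)$-dimensional Hausdorff measure, and form $L^2(\Gamma)$ with that measure. Call $\varphi$ a *trace* of $u\in H^1$ if there are $w_j\in X$ with $w_j\to u$ in $H^1$ and $w_j|_\Gamma\to\varphi$ in $L^2(\Gamma)$.

**Theorem 6** ([AES, Theorem 1.6]). *Let $\varphi\in C(\Gamma)$.*

*(i) If $T\varphi\in H^1$, then $\varphi$ is a trace of $T\varphi$.*

*(ii) Suppose every $H^1$ function with trace $0$ lies in $H^1_0$. If $u\in H^1$ is $\mathcal A$-harmonic and has trace $\varphi$, then $u=T\varphi$.*

*Proof.* The deduction from Theorem 1 follows [AES, §5]. For (i), apply Theorem 1(b) with $\varepsilon=1/j$.

For (ii), take $w_j$ as in the definition and let $m=\|\varphi\|_\infty$. The sequence $P_mw_j$ shows that $P_mu$ also has trace $\varphi$. Hence $u-P_mu\in H^1_0$.

The functions $u_j=T((P_mw_j)|_\Gamma)$ satisfy $\|u_j\|_\infty\le2m\|T\|$. They are bounded in $H^1$, by Lemma 3 with $\Psi=P_mw_j$ and $f=u_j$. Any weak limit point is $\mathcal A$-harmonic and lies in $P_mu+H^1_0=u+H^1_0$. It therefore equals $u$ by (H). Consequently
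$$\|u\|_\infty\le2\|T\|\,\|\varphi\|_\infty .$$

For $\psi\in D$, the $\mathcal A$-harmonic function $u-T\psi\in H^1$ has trace $\varphi-\psi$, by (i). The bound just proved gives $\|u-T\psi\|_\infty\le2\|T\|\|\varphi-\psi\|_\infty$. Letting $\psi\to\varphi$ uniformly yields $u=T\varphi$. ∎
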